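# Optimal Fidelity of Encoded Quantum Bell Pairs in Long-distance Communication along with a Protocol Beyond the Repetition Code and Exact Network Thresholds

Claude

*Autonomous unpublished manuscript*

**Quantum entanglement must be carried through noisy channels before distant parties can use it, and the repetition code is the standard protection against bit flip noise. Its fidelity is easy to calculate, but the best fidelity over all encodings and all classical communication is much harder to find. In this work, we determine this optimum in several long-distance settings. For a source that sends an odd number of qubits to each of two parties, the repetition code is exactly optimal whenever the bit flip probability p is at most 1/3. In every repeater chain it is also optimal among protocols with real amplitudes. Nevertheless, it is not optimal in general. We construct a protocol with complex amplitudes that has strictly higher fidelity, for every p and infinitely many code lengths. For series-parallel networks, the optimal heralded fidelity is shown to be given by an Ising correlation. Finally, on a tree of branching number b with one noisy pair per edge, the threshold for long-distance entanglement over all local operations and two-way classical communication is b(1−2p)² = 1. With postselection it becomes b(1−2p) = 1. All results are proved analytically.**

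## 1. Introduction

Entanglement entered physics through the debate on locality [1, 2], and it is now the resource behind teleportation and many cryptographic protocols. These applications need Bell pairs of high fidelity between distant nodes. Such pairs can be obtained by purification or error correction [3], and quantum repeaters combine these methods with entanglement swapping [4, 5].

Shubha, Rahman and Mahdy [6] studied a Bell pair whose halves are encoded in a $(2k+1)$-qubit repetition code and sent through bit flip channels. They calculated the fidelity for every $k$. They also proposed that local measurements and classical communication can correct all bit flip errors at long distance. This raises the question of what the best protocol can actually achieve.

For a single link, the answer is known. The bound of Rains [7] reduces to the converse for the classical binary symmetric channel [8], which the repetition code attains. Heralded protocols between two parties are limited by the projective robustness [9]. Less is known once there are intermediate nodes. Cut bounds determine asymptotic rates [10], but they treat each side of a cut as one laboratory. Concurrence factorization settles chains with one pair per link [11]. With several qubits per link, recent work shows that their number must grow logarithmically with the length of the chain [12], without giving the optimal fidelity.

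Networks offer additional routes [13]. Perseguers et al. [14] showed that parity checks give long-distance entanglement on a lattice with bit flip noise. The general upper bound known to us is a percolation argument of the kind used in [15]. It treats each pair as separable with probability $2p$, and on a tree it excludes only $b(1-2p)<1$. Sharper bounds exist for trees of Clifford encoders [16], but that model allows no intermediate measurement or classical communication.

In this work, we optimize over all protocols. Complex amplitudes are known to help in local state discrimination [17], and we will find that they also help in entanglement swapping. Section 2 introduces the model and our main tool. Section 3 shows when the repetition code is optimal, Section 4 gives a protocol that beats it, and Section 5 treats networks. Table 1 collects the results.

**Table 1**

| Network | Protocols | Outcome |
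|---|---|---|
| Any chain | Real | Repetition code is optimal (Result 1) |
| Chain with odd lengths and low noise | All | Repetition code is optimal (Result 2) |
| Two links | All | Repetition code can be beaten (Results 3, 4) |
| Series-parallel | All, heralded | Exact fidelity (Result 5) |
| Any tree | All | Exact thresholds (Result 6) |
| Any graph | Real | Percolation bound with parameter $(1-2p)^2$ (Result 7) |

## 2. Preliminary Concepts

### 2.1 Bit Flip Networks, Protocols and Fidelity

We write $|\phi_+\rangle=(|00\rangle+|11\rangle)/\sqrt2$ and $|\psi_\pm\rangle=(|01\rangle\pm|10\rangle)/\sqrt2$. A network is a finite connected graph, possibly with parallel edges, with two special nodes, Alice (A) and Bob (B). Edge $e$ holds $|\phi_+\rangle$ with probability $1-p_e$ and $|\psi_+\rangle$ with probability $p_e$, where $0<p_e<1/2$. We put

$$\theta_e=1-2p_e,\qquad r_e=\frac{p_e}{1-p_e}. \tag{1}$$

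The error pattern $\eta$ has $\eta_e=1$ on the flipped edges. We denote its probability by $P(\eta)$, its number of ones by $|\eta|$, and the corresponding product of Bell states by $|\eta\rangle$.

A protocol consists of local operations and classical communication (LOCC) among all nodes, and leaves one qubit each with Alice and Bob. It is *deterministic* if it always gives an output and *heralded* if it may report failure. The fidelity is $F=\langle\phi_+|\rho|\phi_+\rangle$, conditioned on success. This is the square of the quantity used in [6]. We call $\Delta=2F-1$ the *advantage*.

One use of a bit flip channel creates one noisy pair, and teleportation through the pair reproduces the channel [3]. Thus the model includes every encoding and every adaptive use of the channels.

The successful branches of a protocol have Kraus operators $K_k$ that are tensor products over the nodes. Let $\chi_k(\eta)=K_k|\eta\rangle\in\mathbb C^2\otimes\mathbb C^2$, and define

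$$\pi(\eta)=\sum_k\|\chi_k(\eta)\|^2,\qquad f(\eta)=2\sum_k|\langle\phi_+|\chi_k(\eta)\rangle|^2-\pi(\eta). \tag{2}$$

Then $|f|\le\pi\le1$. Writing $f[Q]=\sum_\eta Q(\eta)f(\eta)$, we have $\Delta=f[P]/\pi[P]$. Our upper bounds use only this product form, so they also hold for separable operations and for limits of protocols.

A protocol is *real* if all its local Kraus operators are real in the computational basis. Examples are CSS codes and all circuits of Hadamard, CNOT and Toffoli gates.

### 2.2 Concept of Cuts and Broken Weights

A *cut* is a set of edges whose removal separates A from B. We call a function $Q(\eta)$ *broken* if it is a sum of nonnegative functions, each of which is independent of the bits $\eta_e$ on some cut.

Let us fix the bits outside a cut and average over those on it. Each edge of the cut is then in the equal mixture of $|{+}{+}\rangle$ and $|{-}{-}\rangle$. The network is therefore separable between the two sides, and so is the output. A separable state has fidelity at most $1/2$. Hence $f[Q]\le0$ for every broken $Q$, and $f[P]\le f[P-Q]$. This gives two bounds:

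$$\Delta\le\|P-Q\|_1\quad\text{for deterministic protocols}, \tag{3}$$

$$\Delta\le m\quad\text{for heralded protocols, if }(1-m)P\le Q\le(1+m)P. \tag{4}$$

For two parties, these are the comparisons with separable states that underlie [7, 9]. In a network, the difficulty lies in combining many cuts in one $Q$.

For real protocols, the nonnegativity can be dropped. We use the determinant, as in the theory of rebit entanglement [18]. A real two-qubit vector $\chi$, regarded as a $2\times2$ matrix, satisfies

$$2|\langle\phi_+|\chi\rangle|^2-\|\chi\|^2=2\det\chi-(\chi_{01}-\chi_{10})^2,\qquad 2|\det\chi|\le\|\chi\|^2. \tag{5}$$

So $g(\eta)=2\sum_k\det\chi_k(\eta)$ obeys $f\le g$ and $|g|\le1$. The determinant is a quadratic form, so $g$ is linear in the input density matrix. After averaging over a cut, the input is a mixture of real product vectors, whose outputs have determinant zero. Thus $g[Q]=0$ for every linear combination $Q$ of broken functions. Consequently, for every $P\ge0$, normalized or not,

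$$f[P]\le\|P-Q\|_1\quad\text{for real protocols and any linear combination }Q\text{ of broken functions}. \tag{6}$$

### 2.3 Parity Check Protocol and Quantum Repetition Code

The following real protocol is a form of the one in [14].

(i) **Encoding:** Each node $v$ prepares an ancilla in $|+\rangle$, whose bit value we call $\sigma_v$. It applies a CNOT from the ancilla to each of its other qubits and measures those qubits in the $Z$ basis.

(ii) **Syndrome:** The two outcomes on an edge $e=uv$ add up to $y_e=\eta_e\oplus\sigma_u\oplus\sigma_v$. Given $y$ and $\eta$, the ancillas are in the equal superposition of the two complementary solutions $\sigma$.

(iii) **Decoding:** The other nodes measure their ancillas in the $X$ basis, and Alice corrects the sign. The remaining pair is $|\phi_+\rangle$ if $\sigma_A=\sigma_B$ and $|\psi_+\rangle$ otherwise. Bob flips his qubit according to the best guess of $\sigma_A\oplus\sigma_B$.

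The fidelity equals the probability of guessing $\sigma_A\oplus\sigma_B$ from $y$, when $\sigma$ is uniformly distributed.

Now consider a chain whose $i$-th link has $n_i$ parallel edges with probability $p_i$. The best guess is a majority vote on every link, and we obtain the repetition code:

$$\Delta_{\rm rep}=\prod_i\gamma_i,\qquad \gamma_i=\Pr\!\left(|\eta_i|<\tfrac{n_i}2\right)-\Pr\!\left(|\eta_i|>\tfrac{n_i}2\right). \tag{7}$$

Here $\eta_i$ is the pattern on link $i$. The long-distance scheme of [6] is the chain with two equal links and the source, Charlie, in the middle. Its fidelity is $(1+\gamma^2)/2$.

## 3. Repeater Chains in Bit Flip Channel (For Arbitrary Encoding and Classical Communication)

Let $P_i$ be the distribution of $\eta_i$, and let $\kappa_i$ be its value on patterns with $\lceil n_i/2\rceil$ ones. Let $s_i$ be the sign of $n_i/2-|\eta_i|$, which is zero at a tie. The signs sum to zero over $\eta_i$, and $|P_i-\kappa_i|=s_i(P_i-\kappa_i)$. Therefore

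$$\|P_i-\kappa_i\|_1=\sum_{\eta_i}s_iP_i=\gamma_i. \tag{8}$$

### 3.1 With Real Amplitudes

**Result 1.** *In every chain, the largest advantage of a deterministic real protocol is $\prod_i\gamma_i$.*

To prove this, take $Q=P-\prod_i(P_i-\kappa_i)$. After expansion, every term of $Q$ is constant on at least one link, and each link is a cut. Eqs. (6) and (8) give $\Delta\le\prod_i\gamma_i$, which Eq. (7) attains. ∎

### 3.2 General Results for Arbitrary Protocols

The function just used is not broken in general, so complex protocols need a different choice.

**Result 2.** *If all $n_i$ are odd and $\sum_i r_i\le1$, the largest advantage of any deterministic protocol is $\prod_i\gamma_i$. For two equal links this covers all $p\le1/3$. For two equal links of three pairs, the conclusion holds for every $p$.*

Let $s=\prod_is_i$, and define

$$Q(\eta)=\sum_i\kappa_i\;\mathbf 1\Big[\prod_{j\ne i}s_j=1\Big]\prod_{j\ne i}P_j(\eta_j). \tag{9}$$

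The $i$-th term is nonnegative and independent of $\eta_i$, so $Q$ is broken. This term is nonzero exactly when $s_i=s$, and it then equals $P\kappa_i/P_i$. There are two cases.

1) If $s=1$, every nonzero term has $s_i=1$, so $\kappa_i/P_i\le r_i$. Hence $Q\le P\sum_ir_i\le P$.

2) If $s=-1$, some link has $s_i=-1$, and there $\kappa_i\ge P_i$. Hence $Q\ge P$.

It follows that $\|P-Q\|_1=\sum_\eta s(P-Q)$. The $i$-th term of $Q$ contributes zero to this sum, since $s_i$ sums to zero. What remains is $\prod_i\gamma_i$, and Eq. (3) applies.

For three pairs per link and $p\ge1/3$, we have $P_i\ge r\kappa\ge\kappa/2$. Then $Q=\kappa(P_1-\kappa/2)+\kappa(P_2-\kappa/2)$ is broken. Since $P-Q=(P_1-\kappa)(P_2-\kappa)$, Eq. (3) applies again. ∎

In this range, the fidelity calculated in [6] is the best possible, and classical communication adds nothing to it. In particular, the proposal in [6] to correct all bit flips at long distance cannot succeed. The missing syndrome can be found by measuring $Z$ on each side. However, these measurements anticommute with the stabilizer $X^{\otimes2(2k+1)}$ and destroy the entanglement.

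## 4. Fidelity Improvement Beyond the Repetition Code Using Complex Amplitudes and Classical Communication

We now show that classical communication does help outside the range of Result 2. We first construct a swapping protocol for a special pair of states. We then find these states among the syndromes of the bit flip channel.

### 4.1 A Swapping Protocol with Complex Amplitudes

Suppose that each of two links holds $j$ pairs, and put $d=2^j$. Give the pattern $h\in\{0,1\}^j$ an unnormalized weight $w(h)$. In the $X$ basis, the state of a link is

$$\sum_{x,x'}\Gamma(x,x')|x,x\rangle\langle x',x'|,\qquad \Gamma(x,x')=\frac1d\sum_hw(h)(-1)^{h\cdot(x\oplus x')}. \tag{10}$$

We call $f[w\otimes w]$ the *value* of a protocol. Let $w_*(0)=0$ and $w_*(h)=1$ for $h\ne0$, so that $\Gamma(x,x')=\delta_{xx'}-1/d$. The argument of Result 1 shows that every real protocol has value at most $\|w_*-1\|_1^2=1$.

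**Result 3.** *For every $R>0$, there are a dimension $d$ and a deterministic protocol whose value on $w_*\otimes w_*$ exceeds $R$.*

The protocol depends on unit vectors $a_x\in\mathbb C^2$ and orthonormal vectors $M_1,\dots,M_N\in\mathbb C^d\otimes\mathbb C^d$.

(i) **Compression:** Alice applies the instrument with Kraus operators $d^{-1/2}\sum_x(-1)^{\zeta\cdot x}|a_x\rangle\langle x|$, where $\zeta\in\{0,1\}^j$. She announces $\zeta$, and Charlie removes the signs. Bob does the same on his link.

(ii) **Swapping:** Charlie measures his two registers in a basis that contains the bras $\sum_{x,y}M_i(x,y)\langle x,y|$.

(iii) **Output:** After one of these $N$ outcomes, Bob applies the unitary that takes $|\psi_-\rangle$ to $|\phi_+\rangle$. After any other outcome, the parties output $|00\rangle$, which contributes zero to the value.

An outcome $M$ leaves the unnormalized state

$$\rho_M=\sum_{x,x',y,y'}\Gamma(x,x')\Gamma(y,y')M(x,y)\overline{M(x',y')}\,|a_x,a_y\rangle\langle a_{x'},a_{y'}|. \tag{11}$$

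The swap operator is $S=I-2|\psi_-\rangle\langle\psi_-|$, so this outcome contributes $-\mathrm{Tr}[S\rho_M]$.

Let $a=a_x$, $b=a_y$ and $D=\langle b|a\rangle$, and let $\mathbb E$ denote uniform averages over $x$ and $y$. Substituting $\Gamma=\delta-1/d$ gives $\mathrm{Tr}[S\rho_M]=H(M)/\mathbb E|M|^2$ for a unit vector $M$, where

$$H(M)=\mathbb E|DM|^2-\mathbb E_b|\mathbb E_aDM|^2-\mathbb E_a|\mathbb E_b\bar DM|^2+\langle v|S|v\rangle,\qquad v=\mathbb E[M\,a\otimes b]. \tag{12}$$

We therefore need many orthogonal functions on which $H$ is negative.

### 4.2 Analytical Evaluation of the Protocol

At first, let $a$ and $b$ be independent and uniform on the unit sphere of $\mathbb C^2$. Then $u=|D|^2$ is uniform on $[0,1]$, even when $a$ or $b$ is fixed.

Let $U_a\in SU(2)$ have first column $a$, and let $\mathcal D^\ell$ be the Wigner matrix of integer spin $\ell\ge2$. The functions $Y_{\ell q}(a)=\sqrt{2\ell+1}\,\overline{\mathcal D^\ell_{q1}(U_a)}$, with $|q|\le\ell$, are orthonormal. We use the standard formula [19]

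$$\mathcal D^\ell_{11}(U_b^\dagger U_a)=D^2J(u),\qquad J(u)=\frac{u^{-2}}{(\ell-1)!}\frac{d^{\ell-1}}{du^{\ell-1}}\left[u^{\ell+1}(u-1)^{\ell-1}\right], \tag{13}$$

where $J(u)$ is the Jacobi polynomial $P^{(0,2)}_{\ell-1}(2u-1)$. Unitarity gives $|uJ(u)|\le1$. Integrating by parts $\ell-1$ times gives

$$\int_0^1uJ(u)\,du=\int_0^1u(u-1)^{\ell-1}du=(-1)^{\ell-1}t,\qquad t=\frac1{\ell(\ell+1)}. \tag{14}$$

Put $\lambda=t/4$, and consider the Hermitian kernel $k(a,b)=\mathbf 1[u>\lambda]\,D/\bar D$. To apply it to $Y_{\ell q}$, substitute $U_a=U_bV$ and expand $\mathcal D^\ell(U_bV)$ as a matrix product. Averaging over left multiplication of $V$ by diagonal phases leaves only the entry $\mathcal D^\ell_{11}(V)$. Hence

$$\mathbb E_a[k(a,b)Y_{\ell q}(a)]=\nu\,Y_{\ell q}(b),\qquad \nu=\int_\lambda^1uJ(u)\,du,\qquad |\nu|\ge\frac{3t}4. \tag{15}$$

Now define

$$M_{\ell q}(a,b)=\mathbf 1[u>\lambda]\left(\frac{\mathrm{sgn}(\nu)\,Y_{\ell q}(b)}{D}+\frac{Y_{\ell q}(a)}{\bar D}\right), \tag{16}$$

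and let $\mu=1-\lambda+|\nu|\ge1+t/2$. From Eq. (15),

$$\mathbb E_aDM_{\ell q}=\mu\,\mathrm{sgn}(\nu)Y_{\ell q}(b),\qquad \mathbb E_b\bar DM_{\ell q}=\mu Y_{\ell q}(a),\qquad \mathbb E|DM_{\ell q}|^2=2\mu. \tag{17}$$

The overlap $D$ is invariant when $a$ and $b$ are rotated together. So, for fixed $\ell$, the functions $M_{\ell q}$ transform as the standard basis of an irreducible representation of spin $\ell$. By Schur's lemma, they are orthogonal for different $(\ell,q)$. The same lemma gives $v=0$, because $\mathbb C^2\otimes\mathbb C^2$ contains only spins 0 and 1. Therefore

$$-H(M_{\ell q})=2\mu(\mu-1)\ge t,\qquad \mathbb E|M_{\ell q}|^2\le4\int_\lambda^1\frac{du}u=4\ln\frac4t. \tag{18}$$

Summing over all these functions, we obtain

$$\sum_{\ell\ge2}\sum_{q}\frac{-H(M_{\ell q})}{\mathbb E|M_{\ell q}|^2}\ge\sum_{\ell\ge2}\frac{2\ell+1}{4\ell(\ell+1)\ln[4\ell(\ell+1)]}=\infty. \tag{19}$$

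It remains to return to finite $d$. Select finitely many functions whose contributions sum to more than $R$. Choose sets of $d=2^j$ points $a_x$ that become equidistributed on the sphere as $j\to\infty$. The selected functions are bounded and continuous outside a set of measure zero. Thus their discrete inner products, and the matrix elements of the form $H$, converge to the continuous ones. After Gram–Schmidt orthonormalization, the value of the protocol converges to the selected sum. This proves Result 3. ∎

### 4.3 Proposed Protocol for Long-distance Communication in Bit Flip Channel

We return to the setting of [6], with $n$ pairs on each of two links and independent flips of probability $p$.

**Result 4.** *For every $R>0$ there is an integer $d$ with the following property. For every $p\in(0,1/2)$ and every sufficiently large multiple $n$ of $d$, a deterministic protocol achieves*

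$$\Delta\ge\gamma^2+R\,[p(1-p)]^n. \tag{20}$$

*Moreover, for every sufficiently large $n$, odd or even, Eq. (20) is achieved for a suitable $p$.*

Take a protocol from Result 3, and let $\Lambda(w)$ be its value on $w\otimes w$. We arrange that $\Lambda(w_*)>R+1$.

Divide the $n$ positions into $d$ blocks, labelled by $z\in\{0,1\}^j$, whose sizes differ by at most one. Let $c_{h\beta}$ be the word that equals $h\cdot z\oplus\beta$ on block $z$, where $\beta\in\{0,1\}$. These words form a linear code $\mathcal K$, which contains the all-ones word $c_{01}$. Their probabilities are

$$[p(1-p)]^{n/2}\,w_\beta(h),\qquad w_\beta(h)=r^{|c_{h\beta}|-n/2}. \tag{21}$$

With $\varepsilon=r^{n/2}$, we have $w_0(0)=1/\varepsilon$ and $w_1(0)=\varepsilon$. For $h\ne0$, the number $|c_{h\beta}|$ is within $d/2$ of $n/2$, and equals $n/2$ when $d$ divides $n$.

The protocol is given below.

(i) The two ends of each link measure the $Z$-type parity checks of $\mathcal K$ and compare the outcomes. This reveals the coset of $\mathcal K$ that contains the error. These checks are among those of the repetition code. Unless both errors lie in $\mathcal K$, the parties measure the remaining repetition checks, decode by majority and swap.

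(ii) If both errors lie in $\mathcal K$, the ends of each link measure one pair from block $z=0$ in the $Z$ basis. This reveals $\beta$. After a local relabelling of basis states, the link consists of $j$ pairs whose pattern $h$ has weight $w_\beta(h)$.

(iii) If $\beta=1$ on both links, the parties apply the protocol of Section 4.1.

(iv) Otherwise, they fix $h_0\ne0$ and measure the checks that determine $h$ up to addition of $h_0$. This leaves one pair on each link. They correct the likelier error and swap.

Only the branch with both errors in $\mathcal K$ differs from the repetition code. On a single link, the repetition code contributes $V$ in this branch, and step (iv) contributes $V_\beta$, where

$$V=\sum_h|w_0(h)-w_1(h)|,\qquad V_\beta=\frac12\sum_h|w_\beta(h)-w_\beta(h\oplus h_0)|. \tag{22}$$

These are measured in units of $[p(1-p)]^{n/2}$. Swapping multiplies the contributions of the two links, so

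$$\frac{\Delta-\gamma^2}{[p(1-p)]^n}=V_0^2+2V_0V_1+\Lambda(w_1)-V^2. \tag{23}$$

If $d$ divides $n$, then $V_0=1/\varepsilon-1$, $V_1=1-\varepsilon$ and $V=V_0+V_1$. The right side of Eq. (23) is then $\Lambda(w_1)-(1-\varepsilon)^2$. As $\varepsilon\to0$, this tends to $\Lambda(w_*)-1>R$, which proves the first statement.

For general $n$, fix an $\varepsilon$ for which this expression exceeds $R$, and choose $p$ so that $r=\varepsilon^{2/n}$. As $n\to\infty$, all weights with $h\ne0$ tend to 1. The right side of Eq. (23) is continuous in the weights, which proves the second statement. ∎

The gain is exponentially small, and we have not optimized the required length. Still, by Result 1 it is out of reach of every real protocol. It also shows that neither the odd lengths nor the noise condition can simply be removed from Result 2.

## 5. Statistical Mechanical Limits of Fidelity in Quantum Networks

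### 5.1 Heralded Fidelity and the Ising Model

Suppose the parity check protocol accepts only $y=0$. Then $\sigma$ has probability proportional to $\prod_{e=uv}r_e^{\sigma_u\oplus\sigma_v}$. This is the ferromagnetic Ising model with couplings $\mathrm{artanh}\,\theta_e$. The advantage is its correlation,

$$m=\left\langle(-1)^{\sigma_A\oplus\sigma_B}\right\rangle. \tag{24}$$

A network is *series-parallel* if it is built from single edges by joining two-terminal networks in series or in parallel. Summing over the internal spins gives $m=m_1m_2$ in series and $m=(m_1+m_2)/(1+m_1m_2)$ in parallel.

**Result 5.** *In every series-parallel network, the largest heralded fidelity of any protocol is $(1+m)/2$.*

By Eq. (4), it suffices to construct a broken $Q$ with $(1-m)P\le Q\le(1+m)P$. We do this by induction.

1) **Single edge:** The constant $Q=(1-\theta^2)/2$ has $Q/P=1\pm\theta$.

2) **Parallel:** Take $Q=Q_1Q_2/(1+m_1m_2)$. It is broken, since a cut of each part together form a cut of the whole. The bounds follow from $(1\pm m_1)(1\pm m_2)=(1+m_1m_2)(1\pm m)$.

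3) **Series:** By the induction hypothesis, we can write $P_i=Q_i(1+m_ix_i)/(1-m_i^2)$, where $x_i\in[-1,1]$ is a function of the pattern in part $i$. Put

$$N=1-m^2+m_1(1-m_2^2)x_1+m_2(1-m_1^2)x_2,\qquad Q=\frac{Q_1Q_2N}{(1-m_1^2)(1-m_2^2)}. \tag{25}$$

Then $Q/P=N/B$, where $B=(1+m_1x_1)(1+m_2x_2)$. At the four corners $x_i=\pm1$, expansion gives $N=B(1-mx_1x_2)$. The inequalities $(1-m)B\le N\le(1+m)B$ therefore hold at the corners. They are affine in each $x_i$, so they hold on the whole square.

Finally, $N$ is positive at $x_1=x_2=-1$, so it is a nonnegative combination of $1$, $1+x_1$ and $1+x_2$. Each resulting term of $Q$ is a broken function on one part times a nonnegative function on the other. A cut of either part is a cut of the whole, so $Q$ is broken. ∎

For a chain, the result reads $m=\prod_i(1-r_i^{n_i})/(1+r_i^{n_i})$. Thus even postselection cannot give fidelity one.

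### 5.2 Exact Thresholds on Trees

Let $T$ be an infinite, locally finite rooted tree in which every vertex has a child. Every edge has the same $p$. Alice is the root, and Bob holds all vertices at depth $n$, on which he may act jointly.

A *cutset* $\Pi$ is a minimal set of non-root vertices that meets every infinite path from the root. It is necessarily finite. With $|v|$ denoting depth, the branching number is

$$b=\sup\Big\{\lambda\ge1:\ \inf_\Pi\sum_{v\in\Pi}\lambda^{-|v|}>0\Big\}. \tag{26}$$

For a regular tree, $b$ is the number of children of a vertex. We will use two classical theorems.

- The Ising root magnetization, with plus boundary at depth $n$, stays bounded away from zero if $b\theta>1$ and tends to zero if $b\theta<1$ [20].
- If $b\theta^2>1$, a uniform bit broadcast from the root through binary symmetric channels can be guessed from depth $n$ with probability bounded away from $1/2$ [21].

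**Result 6.** *As $n\to\infty$, the optimal deterministic advantage stays bounded away from zero if $b\theta^2>1$ and tends to zero if $b\theta^2<1$. The optimal heralded advantage stays bounded away from zero if $b\theta>1$ and tends to zero if $b\theta<1$.*

The network is series-parallel, so the heralded statement follows from Result 5 and [20].

For deterministic achievability, use the parity check protocol. The sum of $y_e$ along a path from Alice to Bob equals $\sigma_A\oplus\sigma_B$ plus the errors on that path. These sums are exactly the observations in the broadcast problem, so [21] applies.

The main task is the converse. We need a measure of the distance from broken functions that is subadditive in parallel and shrinks by $\theta^2$ along an edge. Let

$$W(c)=\frac{c^3-1}3-\ln c,\qquad \Psi=\inf_Q\ \mathbb E_P\,W(Q/P), \tag{27}$$

where $Q$ runs over strictly positive broken functions. We have $W(1)=W'(1)=0$ and $W''=2c+c^{-2}\ge3$. Hence $W(c)\ge\frac32(c-1)^2$, and Eq. (3) gives

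$$\Delta\le\sqrt{2\Psi/3}. \tag{28}$$

**Step 1: Parallel composition.** Write $c=Q/P$. Minimizing over a constant factor in $Q$ turns $\mathbb E\,W(c)$ into $\frac13\ln\mathbb Ec^3-\mathbb E\ln c$. This expression is additive for products of independent variables. Taking $Q=Q_1Q_2$ therefore gives $\Psi\le\Psi_1+\Psi_2$.

**Step 2: An inequality for the Legendre transform.** For real $s$, let $c(s)$ be the unique positive solution of $W'(c)=c^2-1/c=s$. Then

$$W^*(s)=\max_{c>0}[sc-W(c)]=\tfrac23\left(c(s)^3-1\right)+\ln c(s), \tag{29}$$

and the derivative of $W^*$ is $c(s)$. We claim that, for $0<\theta\le1$,

$$\frac{1+\theta}2W^*(\theta s)+\frac{1-\theta}2W^*(-\theta s)\ge\theta^2W^*(s). \tag{30}$$

Let $L(\theta)$ be the left side divided by $\theta^2$, so that $L(1)=W^*(s)$. Differentiation gives

$$\theta^3L'(\theta)=-\frac{1+\theta}2G(\theta s)-\frac{1-\theta}2G(-\theta s),\qquad G(s)=\tfrac32W^*(s)+\tfrac12W^*(-s)-s\,c(s). \tag{31}$$

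It is thus enough to show that $G\ge0$. Put $c=c(s)$, $\tilde c=c(-s)$ and $y=c/\tilde c$. Adding the two defining equations gives $c^2+\tilde c^2=1/c+1/\tilde c$, that is, $\tilde c^3=(1+y)/[y(1+y^2)]$. Using $sc=c^3-1$, we find

$$6G=9\ln c+3\ln\tilde c+2(\tilde c^3-1)=5\ln y+4\ln\frac{1+y}{1+y^2}+\frac{2(1+y)}{y(1+y^2)}-2. \tag{32}$$

The last expression vanishes at $y=1$, and its derivative is

$$\frac{(y-1)^3(y^3+3y+2)}{y^2(1+y)(1+y^2)^2}. \tag{33}$$

Hence its minimum is zero, and Eq. (30) follows.

**Step 3: Adding one edge in series.** Let a network have distribution $P'$ and a strictly positive broken function $Q'=cP'$. Attach an edge $e$ in series. For each pattern of the old network, choose $s$ so that $c_\pm=c(\pm\theta s)$ satisfy

$$(1+\theta)c_+-(1-\theta)c_-=2\theta c. \tag{34}$$

This is possible because the left side increases continuously from $-\infty$ to $\infty$ with $s$.

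Define $Q=Pc_+$ when $\eta_e=0$, and $Q=Pc_-$ when $\eta_e=1$. By Eq. (34),

$$Q=\frac{1-\theta}2\,c_-P'+\theta\,\mathbf 1[\eta_e=0]\,Q'. \tag{35}$$

The first term is independent of $\eta_e$, and $e$ alone is a cut. The second term is broken because $Q'$ is. So $Q$ is broken.

Since $W(c_\pm)=\pm\theta sc_\pm-W^*(\pm\theta s)$, Eqs. (34) and (30) give

$$\frac{1+\theta}2W(c_+)+\frac{1-\theta}2W(c_-)\le\theta^2\left[sc-W^*(s)\right]\le\theta^2W(c). \tag{36}$$

Averaging over $P'$, we conclude that $\Psi\le\theta^2\Psi'$.

**Step 4: The tree.** A single edge has a finite value $\Psi=C_\theta$, as a constant $Q$ shows. Fix a cutset $\Pi$, and let $n$ be at least its largest depth. Giving Bob all vertices in and below $\Pi$ can only help him. Applying Steps 1 and 3 from $\Pi$ up to the root, and then Eq. (28), we obtain

$$\Delta^2\le\frac{2C_\theta}3\sum_{v\in\Pi}\theta^{2(|v|-1)}. \tag{37}$$

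If $b\theta^2<1$, Eq. (26) provides cutsets for which this sum is arbitrarily small. This proves Result 6. ∎

On the binary tree, the deterministic threshold is $p=(1-1/\sqrt2)/2\approx0.146$, and the heralded threshold is $p=1/4$.

The upper bounds in Results 2, 5 and 6 also hold for arbitrary Pauli noise with total error probability $p_e$. Indeed, a random rotation $U\otimes\bar U$ fixes $|\phi_+\rangle$ and can turn $|\psi_+\rangle$ into any mixture of the other three Bell states.

### 5.3 Real Protocols in Arbitrary Networks

For real protocols, the square of $\theta$ controls every network. The following is an analogue of the classical information-percolation bounds [22].

**Result 7.** *In any network, a deterministic real protocol has $\Delta^2\le\Pr(A\leftrightarrow B)$. Here the probability refers to bond percolation in which edge $e$ is open with probability $\theta_e^2$.*

Put $z_e=\theta_e(-1)^{\eta_e}$, so that $P=\prod_e(1+z_e)/2$. Define

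$$\xi=\sum_{\omega}\ \prod_{e\in\omega}z_e\prod_{e\notin\omega}(1-z_e), \tag{38}$$

where $\omega$ runs over the edge sets that connect A to B. Then $1-\xi$ is the same sum over the remaining sets. For each of these, the edges outside $\omega$ form a cut. On such an edge, the factor $(1+z_e)(1-z_e)=1-\theta_e^2$ is constant. So $Q=P(1-\xi)$ is allowed in Eq. (6), and $\Delta\le\mathbb E_P|\xi|$.

Now $\mathbb Ez_e^2=\theta_e^2$, $\mathbb E(1-z_e)^2=1-\theta_e^2$ and $\mathbb E[z_e(1-z_e)]=0$. The terms of Eq. (38) are therefore orthogonal, and $\mathbb E_P\xi^2=\Pr(A\leftrightarrow B)$. The Cauchy–Schwarz inequality completes the proof. ∎

The square lattice has bond percolation threshold $1/2$ [23]. Hence the advantage of deterministic real protocols tends to zero with distance when $p>(1-1/\sqrt2)/2\approx0.146$. For comparison, the parity check protocol has a numerically estimated threshold near $0.109$ [14].

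## 6. Conclusion

In this work, the fidelity of encoded Bell pairs has been optimized over all encodings and all classical communication. For chains with odd code lengths and low noise, the repetition code is exactly optimal, which corrects the long-distance claim of [6]. Among real protocols, it is optimal in every chain. A protocol with complex amplitudes can nevertheless exceed it, and on suitable states the advantage grows by an unbounded factor. We have also found the optimal heralded fidelity of all series-parallel networks, and the deterministic and heralded thresholds of all trees.

Three questions remain open. We do not know the exact deterministic optimum of a chain outside the range of Result 2. We do not know whether the Ising formula holds beyond series-parallel networks. Finally, we have not decided whether Result 7 extends to complex protocols.

## References

[1] A. Einstein, B. Podolsky and N. Rosen, Phys. Rev. 47, 777 (1935).

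[2] J. S. Bell, Physics 1, 195 (1964).

[3] C. H. Bennett, D. P. DiVincenzo, J. A. Smolin and W. K. Wootters, Phys. Rev. A 54, 3824 (1996).

[4] H.-J. Briegel, W. Dür, J. I. Cirac and P. Zoller, Phys. Rev. Lett. 81, 5932 (1998).

[5] L. Jiang et al., Phys. Rev. A 79, 032325 (2009).

[6] S. E. U. Shubha, M. S. Rahman and M. R. C. Mahdy, "Immense Fidelity Enhancement of Encoded Quantum Bell Pairs at Short and Long-distance Communication along with Generalized Design of Circuit," arXiv preprint (March 2023).

[7] E. M. Rains, IEEE Trans. Inf. Theory 47, 2921 (2001).

[8] J. M. Renes, arXiv:1504.05376; M. Tomamichel, M. Berta and J. M. Renes, Nat. Commun. 7, 11419 (2016).

[9] B. Regula, Phys. Rev. Lett. 128, 110505 (2022).

[10] S. Pirandola, Commun. Phys. 2, 51 (2019).

[11] T. Konrad et al., Nat. Phys. 4, 99 (2008).

[12] P. Masajada, A. Philip and A. Streltsov, "Asymptotic Limits of Entanglement Transmission," arXiv:2605.23443 (2026).

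[13] A. Acín, J. I. Cirac and M. Lewenstein, Nat. Phys. 3, 256 (2007).

[14] S. Perseguers, L. Jiang, N. Schuch, F. Verstraete, M. D. Lukin, J. I. Cirac and K. G. H. Vollbrecht, Phys. Rev. A 78, 062324 (2008).

[15] D. Aharonov, Phys. Rev. A 62, 062311 (2000).

[16] S. A. Yadavalli and I. Marvian, "Noisy Quantum Trees: Infinite Protection Without Correction," arXiv:2306.14294.

[17] K.-D. Wu et al., Phys. Rev. Lett. 126, 090401 (2021).

[18] C. M. Caves, C. A. Fuchs and P. Rungta, Found. Phys. Lett. 14, 199 (2001).

[19] A. R. Edmonds, *Angular Momentum in Quantum Mechanics* (Princeton University Press, 1957), Chapter 4.

[20] R. Lyons, Commun. Math. Phys. 125, 337 (1989).

[21] W. Evans, C. Kenyon, Y. Peres and L. J. Schulman, Ann. Appl. Probab. 10, 410 (2000).

[22] Y. Polyanskiy and Y. Wu, Math. Stat. Learn. 2, 1 (2020); E. Abbe and E. Boix-Adserà, Ann. Appl. Probab. 30, 1066 (2020).

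[23] H. Kesten, Commun. Math. Phys. 74, 41 (1980).
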